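\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\indist}{\stackrel{\mathcal{L}}{\longrightarrow}}

\begin{document}
\title{Short Proofs of Stability and Likelihood Asymptotics for a Class of
Observation-Driven Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main results of Davis and Liu on time
series whose conditional distribution lies in a one-parameter exponential
family and whose conditional mean obeys a contractive recursion. One fixed
point yields the stationary ergodic solution, for discrete and continuous
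observations alike. Strong consistency of the maximum likelihood estimator
follows from the fact that the square root of the largest one-step likelihood
ratio always has mean at most 3. This removes three of the six original
assumptions, including the moment condition. Asymptotic normality is then
obtained by completing a square. Two of the original statements need
correction: the normal limit requires a domination condition, and the mixing
bound requires a constant factor. Counterexamples show that both statements
are false otherwise.

\medskip
\noindent{\small\textbf{Keywords:} Absolute regularity; Chernoff bound;
Geometric moment contraction; Maximum likelihood; One-parameter exponential
family; Time series of counts}
\end{abstract}

\section{Introduction}

Counts recorded over time, such as trades per minute or cases of a disease
per week, are often described by letting the conditional mean evolve with the
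past observations. In the terminology of \citet{Cox}, such models are
observation-driven. A leading example is the Poisson INGARCH model studied by
\citet{Ferland} and \citet{Fokianos}, and \citet{Neumann} allowed any
contractive recursion for its intensity. \citet{DL}, henceforth DL, replaced
the Poisson law by a general one-parameter exponential family. Their main
result has two parts. The model has a stationary ergodic solution, which is
geometric moment contracting and, for counts, absolutely regular (their
Propositions 1 and 2). The maximum likelihood estimator is strongly
consistent and asymptotically normal (their Theorems 1 and 2). We prove both
parts. All references to DL are to the arXiv version.

DL obtain stationarity from \citet{WuShao}. They derive ergodicity from
mixing in the discrete case, and from irreducibility, aperiodicity and drift
in the continuous case. Consistency rests on a lemma of \citet{Pfanzagl} and
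an assumed moment bound, and normality on a comparison with a linearized
likelihood. A shorter route to ergodicity is to write the solution as a
function of iid variables, as in \citet{DW}, \citet{AF} and \citet{DT}.
For consistency, \citet{DDM} and \citet{DRS} treat wider classes of models.
They too must assume an upper bound for the likelihood terms; the latter
paper asks for bounded conditional densities and a Lipschitz estimate for
their logarithms.

Our main simplification is that no such bound has to be assumed or verified.
In a one-parameter exponential family, the likelihood ratio of one
observation, maximized over the \emph{whole} family, exceeds $s$ with
probability at most $2/s$. Its square root is therefore integrable, whatever
the recursion may be. Consistency then follows from the arithmetic--geometric
mean inequality and the ordinary ergodic theorem. No limiting log-likelihood,
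semicontinuity lemma or uniform law of large numbers is needed. The only
substantial outside results in the whole proof are Banach's fixed point
theorem, Birkhoff's ergodic theorem and the central limit theorem for
stationary martingale differences.

The individual ingredients are known. The tail estimate is the two-sided
Chernoff bound; see \citet[Lemma 5.1.14]{DZ} and, for likelihood ratios,
\citet{Walther}. The covering argument is that of \citet{Wald}, and square
roots of likelihood ratios are familiar from work on Hellinger consistency,
e.g., \citet{vdG}. We have not seen these combined to remove the envelope
assumption for the present models. Our stability proof condenses the iid
construction mentioned above, using the quantile coupling of DL and the mixing
argument of \citet{Neumann}. Completing the square is standard; see
\citet[Theorem 5.23]{vdV}.

Two statements of DL cannot be proved as printed, because they are false.
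Their proof of normality passes to the limit in averages of Taylor remainders
by appeal to smoothness alone. We add a domination condition, (A8) below, that
justifies this step. It holds in the Poisson, negative binomial, binomial and
gamma examples for which DL assert normality. Their mixing bound omits the
initial distance between two coupled chains. We restore this factor and keep
the same rate. We do not treat the total variation ergodicity in their
Proposition 3, which the likelihood theory uses only to obtain ordinary
ergodicity.

Section 2 describes the model and its stability, and Section 3 contains the
likelihood theory. Section 4 checks (A8) in the usual models and presents the
two counterexamples. Appendix A proves the two facts about exponential
families that we use, and Appendix B contains the remaining proofs.

\section{Model formulation and stability properties}

\subsection{One-parameter exponential family}

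Consider nondegenerate densities, with respect to a $\sigma$-finite measure,
of the form
\[
p(y|\eta)=\exp\{\eta y-A(\eta)\}h(y),\qquad y\ge0,
\]
where $\eta$ ranges over an open interval. The mean is $B(\eta)=A'(\eta)$ and
the variance is $B'(\eta)>0$, so $A$ is strictly convex and the range $J$ of
$B$ is an open interval. Let $\mathcal Y$ be the common closed support. For
$x\in J$, let $P_x$ be the member with mean $x$, let $V(x)$ be its variance,
and let $q(x,\cdot)$ be its quantile function. Appendix A shows that $q$ is
nondecreasing in $x$ and that
\begin{equation}\label{iso}
\int_0^1|q(x,u)-q(x',u)|\,du=|x-x'|.
\end{equation}
At a finite endpoint of $J$ we define $q$, and hence $P_x$, by the monotone
limit. Identity (\ref{iso}) then holds on the closure $\bar J$.

\subsection{Model formulation}

Let $\cS\subset\bar J$ be a closed interval and let
$g_\theta:\cS\times\mathcal Y\to\cS$. The model is
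\begin{equation}\label{model}
Y_t|\F_{t-1}\sim P_{X_t},\qquad X_{t+1}=g_\theta(X_t,Y_t),
\end{equation}
where $\F_{t-1}$ represents the past. We assume throughout that
\begin{equation}\label{contr}
|g_\theta(x,y)-g_\theta(x',y')|\le a|x-x'|+b|y-y'|,\qquad \rho:=a+b<1,
\end{equation}
with $a,b\ge0$. These constants may depend on $\theta$. We write
$g=g_{\theta_0}$, where $\theta_0$ is the true parameter.

\subsection{Strict stationarity}

Let $\{U_t,t\in\mathbb Z\}$ be iid uniform on $(0,1)$, and put
$\F_t=\sigma\{U_s,s\le t\}$ and $f_u(x)=g(x,q(x,u))$.

\begin{prop}\label{stat}
Under (\ref{contr}) the following hold.
\begin{enumerate}
\item[(a)] Model (\ref{model}) has a stationary ergodic solution
$\{(X_t,Y_t),t\in\mathbb Z\}$ with $\E X_t=\E Y_t<\infty$.
\item[(b)] For each $x\in\cS$,
$f_{U_{-1}}\circ\cdots\circ f_{U_{-n}}(x)\to X_0$ almost surely. The law $\pi$
of $X_0$ is the only stationary distribution of the chain $\{X_t\}$.
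\item[(c)] Two chains started at $x$ and $x'$ and driven by the same
$\{U_t\}$ have mean distance at most $\rho^n|x-x'|$ after $n$ steps. Since
$\pi$ has finite mean, the chain is geometric moment contracting.
\end{enumerate}
\end{prop}

From now on $\{(X_t,Y_t)\}$ denotes this stationary solution.

\subsection{Absolute regularity}

The coefficient of absolute regularity $\beta(n)$ is the total variation
distance between the law of $(\{Y_t\}_{t\le0},\{Y_t\}_{t\ge n})$ and the
product of its two marginals.

\begin{prop}\label{mix}
Under (\ref{contr}) the following hold.
\begin{enumerate}
\item[(a)] Almost surely, for all $\theta$, the recursion
$x\mapsto g_\theta(x,Y_s)$ started at a fixed point of $\cS$ at time $t-k$ has
a limit $X_t(\theta)=g^\theta_\infty(Y_{t-1},Y_{t-2},\ldots)$ at time $t$ as
$k\to\infty$. Moreover $X_{t+1}(\theta)=g_\theta(X_t(\theta),Y_t)$ and
$X_t(\theta_0)=X_t$.
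\item[(b)] If $\mathcal Y$ consists of integers, then
\[
\beta(n)\le D\rho^{n-1}/(1-\rho),\qquad n\ge1,
\]
where $D=\iint|x-x'|\,\pi(dx)\pi(dx')\le2\E X_1$.
\end{enumerate}
\end{prop}

DL state (b) with $\rho$ in place of $D$. Example \ref{exmix} shows that this
replacement is not valid.

\section{Likelihood inference}

Let $\theta$ range over $\Theta\subset\mathbb R^d$. For the likelihood to be
defined, the means $X_t(\theta)$ must lie in $J$, and we assume so. Put
$\eta_t(\theta)=B^{-1}(X_t(\theta))$ and
\[
l(\theta)=\sum_{t=1}^n l_t(\theta),\qquad
l_t(\theta)=\eta_t(\theta)Y_t-A(\eta_t(\theta)).
\]
This stationary log-likelihood is the one analyzed in the proofs of DL; the
version started at time 1 is discussed in Remark \ref{start}. Let
$\hat\theta_n$ be a measurable maximizer of $l$ over $\Theta$. Dots denote
derivatives in $\theta$, and $\eta_t,\dot\eta_t,\ddot\eta_t$ without an
argument are evaluated at $\theta_0$. The score of one observation is
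$s_t=(Y_t-X_t)\dot\eta_t$. We use the following conditions of DL, with their
labels.
\begin{enumerate}
\item[(A0)] $\Theta$ is compact and contains $\theta_0$ in its interior.
\item[(A2)] Almost surely, $\theta\mapsto X_1(\theta)$ is continuous.
\item[(A5)] If $\theta\ne\theta_0$, then $P\{X_1(\theta)\ne X_1\}>0$.
\item[(A6)] Almost surely, $\theta\mapsto X_1(\theta)$ is twice continuously
differentiable near $\theta_0$.
\item[(A7)] $\E\{B'(\eta_1)|\dot\eta_1|^2\}<\infty$.
\end{enumerate}
DL also assume a uniform lower bound on $X_t(\theta)$ (A1), monotonicity of
$g$ in the continuous case (A3), and $\E\{Y_1\sup_\theta\eta_1(\theta)\}<\infty$
(A4). Proposition \ref{stat} makes (A3) unnecessary, and the next lemma does
the same for (A1) and (A4).

\begin{lemma}\label{env}
Let $Y$ have density $p(\cdot|\eta)$ and let
$\Lambda=\sup_\zeta p(Y|\zeta)/p(Y|\eta)$, the supremum being over the whole
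family. Then $P(\Lambda>s)\le2/s$ for $s\ge1$, and $\E\Lambda^{1/2}\le3$.
\end{lemma}

\begin{thm}\label{cons}
Assume model (\ref{model}) with (\ref{contr}), (A0), (A2) and (A5). Then
$\hat\theta_n\to\theta_0$ almost surely.
\end{thm}

For the limit distribution we need one more condition.
\begin{enumerate}
\item[(A8)] For some $\epsilon>0$,
\[
\E\sup_{0<|w|\le\epsilon}
\frac{|l_1(\theta_0+w)-l_1(\theta_0)-w^Ts_1|}{|w|^2}<\infty.
\]
\end{enumerate}
By Taylor's theorem, (A8) follows from the customary condition
$\E\sup_{|\theta-\theta_0|\le\epsilon}|\ddot l_1(\theta)|<\infty$.
Example \ref{exclt} shows that it cannot simply be omitted, even if all of
(A0)--(A7) hold. The matrix $\Omega$ below is taken to be invertible, as it
implicitly is in DL.

\begin{thm}\label{clt}
Assume in addition (A6)--(A8), and let
$\Omega=\E\{B'(\eta_1)\dot\eta_1\dot\eta_1^T\}$ be invertible. Then
\[
\sqrt n(\hat\theta_n-\theta_0)\indist N(0,\Omega^{-1}).
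\]
\end{thm}

\begin{remark}\label{start}
The likelihood conditional on $\eta_1$ uses instead the means
$\tilde X_1(\theta)=X_1$ and
$\tilde X_{t+1}(\theta)=g_\theta(\tilde X_t(\theta),Y_t)\in J$. Suppose that
$a\le\bar a<1$ for all $\theta$. Then Theorem \ref{cons} holds for any
maximizer of this likelihood. So does Theorem \ref{clt}, provided all the
means $X_t(\theta)$ and $\tilde X_t(\theta)$ lie in an interval on which $V$
is bounded away from zero.
\end{remark}

\section{Examples}

\subsection{Linear and nonlinear dynamic models}

The applications in DL use the recursion
\begin{equation}\label{spline}
g_\theta(x,y)=\delta+\alpha x+\beta y+\sum_{k=1}^K\beta_k(y-\xi_k)^+
\end{equation}
with known knots $0<\xi_1<\cdots<\xi_K$. The linear model has $K=0$. At an
interior point of their parameter set, $\delta>0$, $0<\alpha<1$, and the
slopes $\beta+\beta_1+\cdots+\beta_j$, $0\le j\le K$, are positive.

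\begin{prop}\label{check}
Let $\theta_0$ be such a point and let $\E Y_1^2<\infty$. Suppose that $1/V(x)$
and $x|V'(x)|/V(x)$ are bounded on an interval that contains $X_1(\theta)$ for
all $\theta$ near $\theta_0$. Then (A6)--(A8) hold.
\end{prop}

The means are bounded away from zero, so the conditions on $V$ hold for the
Poisson, negative binomial and gamma families, where $V(x)$ equals $x$,
$x+x^2/r$ and $x^2/\kappa$. They also hold in the binomial model of DL, whose
means stay in a compact subset of $(0,m)$. In each of these four examples DL
themselves work under conditions that give $\E Y_1^2<\infty$. Thus (A8) costs
nothing there.

\subsection{Two counterexamples}

\begin{example}\label{exclt}
Take the Poisson family, $\Theta=[-1/8,1/8]$, $\theta_0=0$ and
\[
g_\theta(x,y)=1+\theta+\frac12\,\frac{(c_y\theta)^2}{1+(c_y\theta)^2},
\qquad c_y=y\,(y!)^3.
\]
Then (\ref{contr}) and all of (A0)--(A7) hold, with $\Omega=1$. Nevertheless
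$\sqrt n\,\hat\theta_n\to0$ in probability.
\end{example}

\begin{example}\label{exmix}
Take counting measure and the family with $h(y)=\binom Ny$ for $0\le y\le N$,
$h(2N)=N^{-N-1}$, and $h=0$ elsewhere. Let
\[
g(x,y)=1.05N+\{\min(x,2N)-\min(y,2N)\}/10.
\]
Here $a=b=1/10$, so the bound printed in DL would give $\beta(1)\le1/4$.
In fact $\liminf_{N\to\infty}\beta(1)\ge1/2$.
\end{example}

\section*{Appendix A. Properties of the exponential family}

Both properties come from the fact that $p(y|\zeta)/p(y|\eta)$ is continuous
and increasing in $y$ when $\zeta>\eta$.

\begin{proof}[Proof of (\ref{iso})]
Let $x=B(\eta)<x'=B(\zeta)$. The difference $p(y|\zeta)-p(y|\eta)$ changes
sign once, from negative to positive, and integrates to zero. Hence the
distribution function of $P_{x'}$ lies below that of $P_x$, and
$q(x,\cdot)\le q(x',\cdot)$. The integral in (\ref{iso}) is therefore the
difference of the means.
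\end{proof}

\begin{proof}[Proof of Lemma \ref{env}]
For $\zeta>\eta$, the ratio $p(y|\zeta)/p(y|\eta)$ exceeds $s$ on a half-line
$(y_\zeta,\infty)$. The ratio has mean 1, so this half-line has probability at
most $1/s$. The union over $\zeta>\eta$ is an increasing limit of such
half-lines, and so it too has probability at most $1/s$. The same holds for
$\zeta<\eta$, with half-lines pointing to the left. Thus $P(\Lambda>s)\le2/s$,
and $\E\Lambda^{1/2}\le1+\int_1^\infty2s^{-2}\,ds=3$.
\end{proof}

\section*{Appendix B. Proofs}

Sections B.1--B.4 prove the main results. The later sections concern only the
remark and the examples.

\subsection*{B.1. Proof of Proposition \ref{stat}}

If $U$ is uniform and independent of an $\cS$-valued pair $(Z,Z')$, then
(\ref{iso}) and (\ref{contr}) give
\begin{equation}\label{step}
\E|f_U(Z)-f_U(Z')|\le\rho\,\E|Z-Z'|.
\end{equation}
Iterating proves the bound in (c). The integrable functions
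$G:(0,1)^{\mathbb N}\to\cS$ form a complete metric space under the $L^1$
distance. Define
\[
(TG)(u_1,u_2,\ldots)=f_{u_1}\bigl(G(u_2,u_3,\ldots)\bigr).
\]
A constant function has an integrable image, since $g$ grows at most linearly.
By (\ref{step}), $T$ is therefore a contraction of this space into itself.
Let $G$ be its fixed point and set
\[
X_t=G(U_{t-1},U_{t-2},\ldots),\qquad Y_t=q(X_t,U_t).
\]
This process solves (\ref{model}). It is stationary and ergodic because it is
a fixed function of the shifts of an iid sequence. This proves (a).

The backward iterate in (b) is $T^nx$ evaluated at $(U_{-1},U_{-2},\ldots)$.
Its $L^1$ distance from $X_0$ is $O(\rho^n)$, which is summable, so it
converges almost surely. It has the law of the chain $n$ steps after a start
at $x$. That law thus tends weakly to $\pi$ for every $x$, and by bounded
convergence every stationary distribution equals $\pi$. \qed

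\subsection*{B.2. Proof of Proposition \ref{mix}}

(a) Being stationary and integrable, $X_t$ and $Y_t$ are $O(|t|)$ almost
surely as $|t|\to\infty$. Starting from $x$ at time $t-k-1$ rather than $t-k$
changes the value at time $t$ by at most
$a^k|g_\theta(x,Y_{t-k-1})-x|=O(ka^k)$. Hence the limit exists for every
$\theta$, and it satisfies the recursion by continuity. For $\theta=\theta_0$
the $k$th approximation is within $a^k|x-X_{t-k}|\to0$ of $X_t$.

(b) Construct $\{(X_t',Y_t')\}$ as in B.1, after replacing $\{U_t\}_{t\le0}$ by
an independent copy. Then $\{Y_t'\}$ has the law of $\{Y_t\}$ and is
independent of $\{Y_t\}_{t\le0}$, and $\E|X_1-X_1'|=D$. Distinct integers
differ by at least 1, so (\ref{iso}) and (\ref{step}) give
\[
\beta(n)\le\sum_{t\ge n}P(Y_t\ne Y_t')\le\sum_{t\ge n}\E|Y_t-Y_t'|
=\sum_{t\ge n}\E|X_t-X_t'|\le\frac{D\rho^{n-1}}{1-\rho}.
\]
\qed

\subsection*{B.3. Proof of Theorem \ref{cons}}

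For $x\in J$ put $r_t(x)=\{p(Y_t|B^{-1}(x))/p(Y_t|\eta_t)\}^{1/2}$, a
continuous function of $x$. Lemma \ref{env}, applied conditionally on $\F_0$,
gives $\E\sup_xr_1(x)\le3$. Fix $\theta\ne\theta_0$ and write
$\zeta=\eta_1(\theta)$. By strict convexity of $A$ and (A5),
\[
\E\,r_1(X_1(\theta))
=\E\exp\Bigl\{A\Bigl(\frac{\zeta+\eta_1}2\Bigr)
-\frac{A(\zeta)+A(\eta_1)}2\Bigr\}<1.
\]
By (A2) and dominated convergence, $\theta$ has an open neighborhood $O$ in
$\Theta$ such that $m_t=\sup_{\theta'\in O}r_t(X_t(\theta'))$ has mean less
than 1. The arithmetic--geometric mean inequality and the ergodic theorem give
\[
\sup_{\theta'\in O}\exp\Bigl\{\frac{l(\theta')-l(\theta_0)}{2n}\Bigr\}
\le\frac1n\sum_{t=1}^nm_t\longrightarrow\E m_1<1\quad\text{a.s.}
\]
Since $l(\hat\theta_n)\ge l(\theta_0)$, almost surely $\hat\theta_n\notin O$
for all large $n$. For each $\epsilon>0$, finitely many such neighborhoods
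cover the compact set $\{\theta\in\Theta:|\theta-\theta_0|\ge\epsilon\}$. \qed

\subsection*{B.4. Proof of Theorem \ref{clt}}

By (A7), $\{s_t\}$ is a stationary ergodic sequence of square integrable
martingale differences, with covariance matrix $\Omega$. For any such
sequence, $S_n=s_1+\cdots+s_n$ satisfies $n^{-1/2}S_n\indist N(0,\Omega)$, by
the theorem of \citet{Bill} and the Cram\'er--Wold device. Put
$v_n=\Omega^{-1}S_n/n$. Then $\sqrt n\,v_n\indist N(0,\Omega^{-1})$, and
$v_n\to0$ almost surely by the ergodic theorem.

Let
$H_t=-\ddot l_t(\theta_0)=B'(\eta_t)\dot\eta_t\dot\eta_t^T-(Y_t-X_t)\ddot\eta_t$.
Letting $w\to0$ along fixed directions in (A8) shows that $H_1$ is integrable,
and conditioning on $\F_0$ gives $\E H_1=\Omega$. The remainder
\[
R_t(\epsilon)=\sup_{0<|w|\le\epsilon}|w|^{-2}
\bigl|l_t(\theta_0+w)-l_t(\theta_0)-w^Ts_t+\tfrac12w^TH_tw\bigr|
\]
is integrable for small $\epsilon$ by (A8), and decreases to 0 as
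$\epsilon\downarrow0$ by (A6). Hence $\E R_1(\epsilon)\to0$. Apply the ergodic
theorem to $H_t$ and to $R_t(1/k)$ for each large integer $k$, and write
$\|w\|^2=w^T\Omega w$. Almost surely, for every sequence $w_n\to0$,
\begin{align*}
l(\theta_0+w_n)-l(\theta_0)
&=w_n^TS_n-\tfrac n2\|w_n\|^2+o(n\|w_n\|^2)\\
&=\tfrac n2\bigl(\|v_n\|^2-\|w_n-v_n\|^2\bigr)+o(n\|w_n\|^2).
\end{align*}
Use this for $v_n$ and for $\hat w_n=\hat\theta_n-\theta_0$, which tends to 0
by Theorem \ref{cons}. Since $\theta_0+v_n\in\Theta$ for large $n$, the
maximizer satisfies
\begin{equation}\label{near}
l(\hat\theta_n)\ge l(\theta_0+v_n)-o(1).
\end{equation}
(The term $o(1)$ is included only for use in B.5.) It follows that
\[
\|\hat w_n-v_n\|^2=o\bigl(\|\hat w_n\|^2+\|v_n\|^2+1/n\bigr).
\]
As $\|\hat w_n\|^2\le2\|\hat w_n-v_n\|^2+2\|v_n\|^2$, we obtain
$\sqrt n\|\hat w_n-v_n\|=o(1+\sqrt n\|v_n\|)$ almost surely. This tends to 0 in
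probability, so $\sqrt n\,\hat w_n$ has the same limit law as $\sqrt n\,v_n$.
\qed

\subsection*{B.5. Proof of Remark \ref{start}}

Let $\tilde l$ be the conditional log-likelihood and put
$e(\theta)=|X_1(\theta)-X_1|$. This function is continuous, bounded on
$\Theta$, and zero at $\theta_0$. By (\ref{contr}),
$|\tilde X_t(\theta)-X_t(\theta)|\le\bar a^{\,t-1}e(\theta)$; in particular
$\tilde l(\theta_0)=l(\theta_0)$. In B.3, redefine $m_t$ as the supremum of
$r_t(x)$ over the $x\in J$ within distance $\epsilon$ of
$\{X_t(\theta'):\theta'\in O\}$. For small $O$ and $\epsilon$ we still have
$\E m_1<1$. For all large $t$, $m_t$ bounds $r_t(\tilde X_t(\theta'))$ on $O$,
and each earlier term is at most $\sup_xr_t(x)<\infty$. Consistency follows as
before.

Next, (\ref{contr}) gives
\[
X_{t+1}(\theta)\le X_2(\theta)+\bar a|X_t(\theta)-X_1(\theta)|+|Y_t-Y_1|,
\]
so $\sup_\theta X_t(\theta)=O(t)$ almost surely. The derivative of
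$\log p(y|B^{-1}(x))$ in $x$ is $(y-x)/V(x)$. When $V$ is bounded below, we
therefore have
\[
|\tilde l(\theta)-l(\theta)|\le C\,e(\theta)\sum_{t\ge1}t\,\bar a^{\,t-1}
\]
for all $n$ and $\theta$, with a finite random $C$. The right side tends to 0
as $\theta\to\theta_0$. Hence the maximizer of $\tilde l$ satisfies
(\ref{near}), and B.4 applies. \qed

\subsection*{B.6. Proof of Proposition \ref{check}}

Work on a small closed ball around $\theta_0$, on which
$0<\alpha_-\le\alpha\le\alpha_+<1$. Constants $c,C>0$ do not depend on
$\theta$. Write $X=X_1(\theta)=\sum_{k\ge0}\alpha^kg_\theta(0,Y_{-k})$, with
$g_\theta$ given by the formula (\ref{spline}), and let $W_k=1+Y_{-k}$. The
series can be differentiated termwise, which gives (A6). Positivity of
$\delta$ and of the slopes gives the first of the bounds
\[
X\ge c\sum_k\alpha^kW_k,\qquad
X+|\dot X|+|\ddot X|\le C\sum_k(k+1)^2\alpha^kW_k\le CZ,
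\]
where $Z=\sum_k(k+1)^4\alpha_+^kW_k$ is square integrable. By the
Cauchy--Schwarz inequality, $|\dot X|^2\le CXZ$. Now
\[
\ddot l_1(\theta)=\frac{Y_1-X}{V(X)}\ddot X
-\Bigl\{\frac1{V(X)}+\frac{(Y_1-X)V'(X)}{V(X)^2}\Bigr\}\dot X\dot X^T,
\]
and $|V'(X)|/V(X)^2\le C/X$. Hence $|\ddot l_1(\theta)|\le C(Y_1+Z)Z$, which is
integrable and gives (A8). Finally
$B'(\eta_1)|\dot\eta_1|^2=|\dot X|^2/V(X)\le CZ^2$ at $\theta_0$, which gives
(A7). \qed

\subsection*{B.7. Proof of Example \ref{exclt}}

On the integers, (\ref{contr}) holds with $a=0$ and $b=1/2$. The mean
$X_t(\theta)$ is a smooth function of $\theta$ with values in $[7/8,13/8]$,
and it equals $1+\theta$ when $Y_{t-1}=0$. Under $\theta_0$ the $Y_t$ are iid
Poisson with mean 1, and $\dot\eta_t=1$. This verifies (A0)--(A7), with (A3)
vacuous, and gives $\Omega=1$. We have
\[
l(\theta)-l(0)=\sum_{t=1}^n(Y_t-1)\log X_t(\theta)
-\sum_{t=1}^n\{X_t(\theta)-1-\log X_t(\theta)\}.
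\]
Group the first sum by the value of $Y_{t-1}$. Since $|\log X_t(\theta)|\le1$,
it is bounded for all $\theta$ by
$\sum_y|\sum_{t\le n}(Y_t-1)\mathbf 1_{\{Y_{t-1}=y\}}|$. By orthogonality of
martingale differences, this bound has mean at most
$\sqrt n\sum_yP(Y_0=y)^{1/2}=O(\sqrt n)$.

The second sum has nonnegative terms. For $n\ge2$, let $k$ be the least
integer with $c_k\ge n$. Then $(k-1)!<n^{1/3}$, so $k=O(\log n)$ and
$k!\le kn^{1/3}$. If $|\theta|\ge1/n$ and $Y_{t-1}=k$, then
$X_t(\theta)\ge9/8$ and the $t$th term is at least $1/8-\log(9/8)>0$. The
number of $t\le n$ with $Y_{t-1}=k$ is binomial with mean
$n/(e\,k!)\ge n^{2/3}/(ek)$, which is of larger order than $\sqrt n$. Thus,
with probability tending to 1, $l(\theta)<l(0)$ for all $|\theta|\ge1/n$, and
then $|\hat\theta_n|<1/n$. \qed

\subsection*{B.8. Proof of Example \ref{exmix}}

The idea, as in \citet[Remark 3]{Neumann}, is that an exact later value of the
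mean can reveal its earlier values. Divide all variables by $N$. We first pass
to a limiting model and then compute in that model.

Before rescaling, $p(\cdot|\eta)$ is a mixture of a binomial law with success
probability $\tau=e^\eta/(1+e^\eta)$ and a point mass at $2N$. The latter has
weight $\omega\le N^{-N-1}e^{N\eta}$. According as $e^\eta\le N$ or not, we
have $\omega\le1/N$ or $1-\tau\le1/N$. It follows that the rescaled law with
mean $x\in(0,2)$ converges weakly to a law $Q_x$, which is the point mass at
$x$ if $x\le1$ and the law on $\{1,2\}$ with mean $x$ if $x>1$. The quantile
functions converge in $L^1(0,1)$. By (\ref{iso}) the error is at most some
$\epsilon_N\to0$, uniformly in $x$.

The laws $Q_x$ satisfy (\ref{iso}), so B.1 gives a stationary solution of
$Y_t|\F_{t-1}\sim Q_{X_t}$, $X_{t+1}=1.05+(X_t-Y_t)/10$. Drive it and the
rescaled process $(X^N_t,Y^N_t)$ by the same $\{U_t\}$, and put
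$d_N=\E|X_t^N-X_t|$. Then $\E|Y_t^N-Y_t|\le d_N+\epsilon_N$ and
$d_N\le\rho d_N+b\epsilon_N$. Hence $(X^N_t,Y^N_t)\to(X_t,Y_t)$ in $L^1$.

Started at $1.05$, the limiting chain increases strictly, staying below
$1.06$, as long as $Y_t=1$. At each such step there is probability at least
$0.05$ that $Y_t=2$, which sends the chain below 1. There the observation
equals the mean, and the next state is again $1.05$. These cycles have finite
mean length, so by uniqueness they carry the stationary law $\pi$. Two facts
follow. First, $X_2\ne X_1$ almost surely, so $\pi$ has no atom larger than
$1/2$. Second, $X_1=\psi(Y_1,Y_2,\ldots)$ for a measurable $\psi$: at the first
$t\ge1$ with $Y_t<1$ we know $X_t=Y_t$, and we can solve the recursion
backwards.

The graph of $\psi$ has probability 1 under the law of
$(X_1,\{Y_t\}_{t\ge1})$, and probability $\sum_x\pi(\{x\})^2\le1/2$ under the
product of the marginals. These two laws are therefore at total variation
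distance at least $1/2$. Total variation distance is lower semicontinuous
under weak convergence, and $X_1^N$ is a function of $\{Y^N_t\}_{t\le0}$ by
Proposition \ref{mix}(a). Hence $\liminf_N\beta(1)\ge1/2$. \qed

\end{document}
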